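\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\bb}{\mathfrak{b}}

\title{A sharp criterion for the speed of extinction of continuous state branching processes in strongly and intermediate subcritical L\'evy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $Z$ be a continuous state branching process in a L\'evy environment $\xi$, in the strongly or intermediate subcritical regime. Assuming only Grey's condition, we prove that $t\,\PP_z(Z_t>0)/\EE[\xi_t^-e^{\xi_t}]$ has a finite limit, and we give a necessary and sufficient integral test for this limit to be positive. The test is the $x\log x$ condition in the strongly subcritical regime, and the $x\log^2x$ condition in the intermediate regime with finite variance. A conjecture of Cardona-Tob\'on and Pardo turns out to be false as stated, and true once its moment hypothesis is replaced by this test. When the test fails, we estimate the sub-exponential correction on a logarithmic scale. We also show that the Yaglom limit and the $Q$-process exist in all cases.
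\end{abstract}

\section{Introduction and main results}

A continuous state branching process in a L\'evy environment (CBLE) describes a large population whose growth rate is perturbed by an independent L\'evy noise. These processes were constructed by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP18}. As in discrete time \cite{GKV,AGKV,ABKV}, the subcritical phase splits into strongly, intermediate and weakly subcritical regimes, and the survival probability decays differently in each of them.

When the branching mechanism is stable, the survival probability is an explicit expectation of an exponential functional of the environment. Its decay was found in \cite{BH,BPS13,PP17} for particular environments, and by Li and Xu \cite{LX} and Palau et al.\ \cite{PPS} for environments with enough exponential moments. Recently, Li et al.\ \cite{LZZ} computed the Yaglom limit for stable mechanisms in a Brownian environment, and Li \cite{Li} classified the quasi-stationary distributions of that model. No explicit formula is available for other mechanisms. The critical case was treated by Bansaye et al.\ \cite{BPS21}, and the weakly subcritical case, for regularly varying mechanisms, in \cite{CPweak}.

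The closest work to ours is that of Cardona-Tob\'on and Pardo \cite{CP} on the strongly and intermediate regimes. In both regimes they assume an $x\log x$ moment and an implicit integrability condition that couples the mechanism with the environment. In the intermediate regime they also need a power lower bound on the mechanism and an exponential moment of order larger than one for the environment. They conjecture that these last two hypotheses can be replaced by the conditions of Grey and Spitzer.

In this paper we remove all of these hypotheses except Grey's condition, without which there is no extinction, and we do not need Spitzer's condition. One formula covers both regimes, and an integral test decides whether its constant is positive. In the intermediate regime the test is strictly stronger than the $x\log x$ condition.

The proofs do not condition the environment to stay positive. Harris' correlation inequality shows that the survival probability is asymptotically linear in the initial state. A uniqueness argument for an eigenfunction then yields the Yaglom limit. Finally, an exact identity for a Mellin transform gives the Laplace transform in time of the survival probability near its singularity, and a Tauberian argument inverts it.

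\subsection{Preliminaries}

Let $\varrho\ge0$ and let $\mu$ be a measure on $(0,\infty)$ with $\int(u\wedge u^2)\mu(\dd u)<\infty$. The branching mechanism is $\psi(\lambda)=\psi'(0+)\lambda+\psi_0(\lambda)$, where
\[
\psi_0(\lambda)=\varrho^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda u}-1+\lambda u)\mu(\dd u).
\]
We put $\phi(\lambda)=\psi_0(\lambda)/\lambda$. Consider three independent noises: a Brownian motion $B$, a compensated Poisson measure $\widetilde N$ with intensity $\dd s\,\mu(\dd u)\,\dd w$, and a L\'evy process $S$ with jumps larger than $-1$. Let $(\mathcal F_t)$ be their filtration. Under $\PP_z$, the CBLE is the non-negative strong solution of
\[
Z_t=z-\psi'(0+)\int_0^tZ_s\dd s+\int_0^t\sqrt{2\varrho^2Z_s}\,\dd B_s+\int_0^t\!\int_0^\infty\!\!\int_0^{Z_{s-}}\!u\,\widetilde N(\dd s,\dd u,\dd w)+\int_0^tZ_{s-}\dd S_s .
\]
The environment is described by the L\'evy process $\xi$ for which $e^{\xi_t+\psi'(0+)t}$ is the stochastic exponential of $S$. We write $\sigma^2$ and $\pi$ for the Gaussian coefficient and the L\'evy measure of $\xi$, and $\overline\xi$, $\underline\xi$ for its running supremum and infimum.

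We use the following facts from \cite[Sections 2 and 3]{HLX}. For $t,\lambda>0$, the equation
\begin{equation}\label{bde}
\frac{\partial}{\partial s}v_t(s,\lambda)=v_t(s,\lambda)\,\phi\big(e^{-\xi_s}v_t(s,\lambda)\big)\quad\text{for a.e. }s\in[0,t],\qquad v_t(t,\lambda)=\lambda,
\end{equation}
has a unique positive absolutely continuous solution. The maps $h_{s,t}(\lambda)=e^{-\xi_s}v_t(s,\lambda e^{\xi_t})$ are increasing and concave, vanish at $0$, depend only on the increments of $\xi$ over $[s,t]$, and satisfy $h_{r,t}=h_{r,s}\circ h_{s,t}$. We abbreviate $h_{0,t}$ to $h_t$. The process $Z$ is Markov, and
\begin{equation}\label{laplace}
\EE_z[e^{-\lambda Z_t}\mid\xi]=e^{-zh_t(\lambda)},\qquad \EE_z[Z_t\mid \xi]=ze^{\xi_t}.
\end{equation}

The next two assumptions are in force throughout the paper.

\begin{assumption}\label{Aenv}
The process $\xi$ is not identically zero, $\EE[e^{\xi_1}]<\infty$ and $\EE[\xi_1e^{\xi_1}]\le0$.
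\end{assumption}

\begin{assumption}[Grey's condition]\label{Agrey}
$\int_1^\infty\dd\lambda/\psi_0(\lambda)<\infty$.
\end{assumption}

For $s\in[0,1]$, let $\Phi(s)=\log\EE[e^{s\xi_1}]$, and let $\PP^{(s)}$ be the Esscher transform of the law of $\xi$, with density $e^{s\xi_t-t\Phi(s)}$ up to time $t$. The left derivative $\Phi'(1)$ equals $\EE^{(1)}[\xi_1]$. Thus Assumption \ref{Aenv} says exactly that the regime is strongly subcritical ($\Phi'(1)<0$) or intermediate subcritical ($\Phi'(1)=0$). If Assumption \ref{Agrey} fails, then $\PP_z(Z_t>0)=1$ for all $z,t>0$, see \cite[Theorem 4.1]{HLX}.

The environment enters our results through the function
\[
\chi(\theta)=\Phi(1-\theta)-\Phi(1)=\log\EE^{(1)}[e^{-\theta\xi_1}],\qquad\theta\in[0,1].
\]
It is continuous, convex and strictly increasing, with $\chi(0)=0$. In particular $\Phi(1)=-\chi(1)<0$.

\subsection{Main results}

Our first theorem treats the two regimes at once. We write $x^-=\max(-x,0)$, and $\nu$ denotes the Yaglom limit, whose existence is part of Theorem \ref{Tyaglom}.

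\begin{theorem}[Speed of extinction]\label{Tmain}
There is a constant $\BB\in[0,\infty)$ such that, for every $z>0$,
\[
\lim_{t\to\infty}\frac{t\,\PP_z(Z_t>0)}{\EE[\xi_t^-e^{\xi_t}]}=z\BB .
\]
We have $\BB>0$ if and only if
\begin{equation}\label{test}
\int_{(e,\infty)}\frac{u}{\chi(1/\log u)}\,\mu(\dd u)<\infty .
\end{equation}
In all cases,
\begin{equation}\label{constant}
\frac1\BB=\varrho^2+\iint x\Big((x+u)\log\Big(1+\frac ux\Big)-u\Big)\mu(\dd u)\nu(\dd x).
\end{equation}
\end{theorem}

For a Feller diffusion, that is $\mu=0$, this gives $\BB=\varrho^{-2}$ in every environment. In general, by \eqref{chi} below, condition \eqref{test} implies the $x\log x$ condition and is implied by the $x\log^2x$ condition. The usual forms of the asymptotics are special cases.

\begin{corollary}\label{Cregimes}
Let $z>0$.
\begin{itemize}
\item[(i)] If $\Phi'(1)<0$, then
\[
\lim_{t\to\infty}e^{-\Phi(1)t}\PP_z(Z_t>0)=\frac{z}{\int x\,\nu(\dd x)} .
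\]
The limit is positive if and only if $\int_1^\infty u\log u\,\mu(\dd u)<\infty$.
\item[(ii)] If $\Phi'(1)=0$ and $\Phi''(1)=\EE^{(1)}[\xi_1^2]<\infty$, then
\[
\lim_{t\to\infty}t^{1/2}e^{-\Phi(1)t}\PP_z(Z_t>0)=z\BB\sqrt{\frac{\Phi''(1)}{2\pi}} .
\]
The limit is positive if and only if $\int_1^\infty u\log^2u\,\mu(\dd u)<\infty$.
\item[(iii)] If Spitzer's condition $t^{-1}\int_0^t\PP^{(1)}(\xi_s\ge0)\dd s\to\rho\in(0,1)$ holds, then $t\chi^{-1}(1/t)$ is regularly varying at infinity with index $\rho$, and
\[
\lim_{t\to\infty}t\chi^{-1}(1/t)\,e^{-\Phi(1)t}\PP_z(Z_t>0)=\frac{z\BB}{\Gamma(1-\rho)} .
\]
The limit is positive if and only if \eqref{test} holds.
\end{itemize}
\end{corollary}

If \eqref{test} fails, extinction is faster. To quantify this, extend $\chi^{-1}$ to a function $\Theta$ on $\mathbb R$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\chi(1),\infty)$, and set
\[
I(t)=\inf_{\epsilon>0}\Big\{\epsilon t+\int_0^\infty\Theta\big(\phi(e^{-y})-\epsilon\big)\dd y\Big\}.
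\]

\begin{theorem}[Logarithmic asymptotics]\label{Tlog}
For all $z,\delta>0$ there is $C<\infty$ such that
\[
\big|\log\PP_z(Z_t>0)-\Phi(1)t+I(t)\big|\le\delta I(t)+C\log t,\qquad t\ge2.
\]
In particular, $\log\big(e^{-\Phi(1)t}\PP_z(Z_t>0)\big)\sim-I(t)$ whenever $I(t)/\log t\to\infty$.
\end{theorem}

Our last result concerns the process conditioned to survive. It holds whether or not \eqref{test} does.

\begin{theorem}[Yaglom limit and $Q$-process]\label{Tyaglom}
Let $z>0$.
\begin{itemize}
\item[(i)] As $t\to\infty$, $\PP_z(Z_t\in\cdot\mid Z_t>0)$ converges weakly to a law $\nu$ on $(0,\infty)$ that does not depend on $z$. This law is the only quasi-stationary distribution with $\PP_\nu(Z_t>0)=e^{\Phi(1)t}$.
\item[(ii)] For every $t\ge0$, as $s\to\infty$, $\PP_z(\,\cdot\mid Z_{t+s}>0)$ converges in total variation on $\mathcal F_t$ to the law with density $z^{-1}e^{-\Phi(1)t}Z_t$ with respect to $\PP_z$.
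\end{itemize}
\end{theorem}

Part (ii) was obtained in \cite[Theorem 1.7]{CP} under the hypotheses recalled above, and the limit is identified there as a CBLE with immigration. For a constant environment, see Lambert \cite{Lam}.

\subsection{Comments on the results}

The implicit hypotheses of \cite{CP} ask for the integrability of
\[
\int_0^\infty\exp\Big\{-\int_0^1\psi_0'(h_{s,1}(\lambda))\dd s\Big\}\dd\lambda=e^{-\xi_1}h_1(\infty).
\]
In the strongly subcritical regime the relevant law is $\PP^{(1)}$, and Lemma \ref{Lgrey} shows that the hypothesis always holds.

The conjecture in \cite[Section 1.3]{CP} states that $e^{-\Phi(1)t}\PP_z(Z_t>0)$ is asymptotic to a positive multiple of $zt^{-\rho}\ell(t)$, with $\ell$ slowly varying. Its hypotheses are the conditions of Spitzer and Grey, the $x\log x$ condition and the implicit condition. Corollary \ref{Cregimes}(iii) proves the conclusion with the last two replaced by \eqref{test}.

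Some change of the moment hypothesis is unavoidable. Let $\xi$ be a standard Brownian motion with drift $-1$, so that $\chi(\theta)=\theta^2/2$ and $\rho=1/2$. Take $\varrho=1$ and
\[
\mu(\dd u)=u^{-2}(\log u)^{-1-a}\mathbf 1_{\{u>e\}}\dd u,\qquad 1<a<2 .
\]
The $x\log x$ condition holds, and $\psi_0(\lambda)\ge\lambda^2$. The implicit condition, which here refers to a Brownian motion conditioned to stay positive, holds too. Indeed $e^{-\xi_1}h_1(\infty)\le Ce^{\overline\xi_1-\xi_1}$ by Lemma \ref{Lgrey}, and both this bound and the density of the conditioned law on a unit time interval are square integrable. On the other hand $\phi(e^{-y})\sim y^{-a}/a$, so the integral in the definition of $I(t)$ is of order $\epsilon^{1/2-1/a}$ for small $\epsilon$. Theorem \ref{Tlog} gives
\[
-\log\big(e^{-\Phi(1)t}\PP_z(Z_t>0)\big)\asymp t^{(2-a)/(2+a)} .
\]
This disproves the conjecture as stated. The example also meets every hypothesis of \cite[Theorem 1.6]{CP}. Hence the constant in that theorem can vanish, and the positivity asserted in \cite[Lemma 2.2]{CP} requires more than an $x\log x$ moment. (We refer to the arXiv version.)

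Two questions are not addressed here. When \eqref{test} fails, we do not give an explicit equivalent of the survival probability itself. We also do not treat the weakly subcritical regime.

\section{Proofs}

The letters $c,C$ denote positive finite constants that may change from line to line.

\subsection{Preliminaries on the environment and the cumulant}

We first record that
\begin{equation}\label{chi}
c\,(\eta/\theta)^2\le\chi(\eta)/\chi(\theta)\le\eta/\theta,\qquad0<\eta\le\theta\le1 .
\end{equation}
The upper bound follows from convexity. For the lower bound, divide
\[
\chi(\theta)=-\Phi'(1)\theta+\tfrac12\sigma^2\theta^2+\int(e^{-\theta x}-1+\theta x)e^x\pi(\dd x)
\]
by $\theta^2$. The first two terms and the integral over $x>0$ become non-increasing in $\theta$. The integral over $x<0$ then stays between $\frac12\int_{x<0}x^2e^x\pi(\dd x)$ and its finite value at $\theta=1$. This proves \eqref{chi}.

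Put $X=-\xi$, $\tau_a=\inf\{t\ge0:X_t>a\}$, and
\[
p(t)=\frac1t\,\EE^{(1)}[X_t^+]=\frac1t\,e^{-\Phi(1)t}\,\EE[\xi_t^-e^{\xi_t}],\qquad\widehat p(q)=\int_0^\infty e^{-qt}p(t)\dd t .
\]
Under $\PP^{(1)}$, the process $X$ is non-zero with non-negative mean. So it is a submartingale, and $\limsup_nX_n=\infty$ a.s. Let $\eq$ be an independent exponential time of rate $q$, and let $\overline X$ be the running supremum of $X$. We use two consequences of the Wiener--Hopf factorisation \cite[Section 45]{Sato}. The variables $\overline X_{\eq}$ and $\overline X_{\eq}-X_{\eq}$ are independent, and Spitzer's identity gives $\EE^{(1)}[\overline X_{\eq}]=\widehat p(q)$.

\begin{lemma}\label{Lenv}
Let $q=\chi(\theta)$ with $\theta\in(0,1)$.
\begin{itemize}
\item[(i)] We have $\PP^{(1)}(\theta\overline X_{\eq}>x)\le e^{-x}$, and the difference tends to $0$ as $\theta\to0$, uniformly in $x\ge0$. In particular $\theta\,\widehat p(\chi(\theta))\to1$.
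\item[(ii)] The function $p(t)$ is non-increasing, $tp(t)$ is non-decreasing, and $\widehat p(1/t)\le Ctp(t)$ for large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The density of $\PP^{(1-\theta)}$ with respect to $\PP^{(1)}$ is $e^{\theta X_t-qt}$, and $X$ has mean $\chi'(\theta)>0$ under $\PP^{(1-\theta)}$. Hence $\EE^{(1)}[e^{\theta X_{\tau_a}};\tau_a<\eq]=1$. Let $J\ge0$ be the largest upward jump of $X$ before $\eq$. On $\{\tau_a<\eq\}$ we have $a\le X_{\tau_a}\le a+J$, so
\[
0\le e^{-\theta a}-\PP^{(1)}(\tau_a<\eq)\le\EE^{(1)}[e^{\theta J}]-1 .
\]
Summing over the jumps larger than $1$ and using \eqref{chi}, we get $\EE^{(1)}[e^J]\le e+\pi((-\infty,-1))/q\le C\theta^{-2}$. By Jensen's inequality, $\EE^{(1)}[e^{\theta J}]\le(C\theta^{-2})^\theta\to1$. The last assertion follows by dominated convergence.

(ii) The monotonicity properties hold because $X_t/t$ is a reversed martingale and $X$ is a submartingale. For $K>1$,
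\[
\widehat p\big(1/(Kt)\big)\le\int_0^tp(s)\dd s+Ktp(t)\le e\,\widehat p(1/t)+Ktp(t).
\]
By (i) and \eqref{chi}, the left-hand side is at least $c\sqrt K\,\widehat p(1/t)$ for large $t$, where $c$ does not depend on $K$. It remains to choose $K$ with $c\sqrt K\ge e+1$.
\end{proof}

We turn to the cumulant. The function $\phi$ is strictly increasing and $\phi(0+)=0$. By \eqref{bde},
\begin{equation}\label{hformula}
h_{s,t}(\lambda)=\lambda\exp\Big\{\xi_t-\xi_s-\int_s^t\phi(h_{r,t}(\lambda))\dd r\Big\}.
\end{equation}
Thus $h_t(\lambda)<\lambda e^{\xi_t}$ for $t,\lambda>0$, and $h_t'(0)=e^{\xi_t}$. The next lemma sharpens a comparison made in the proof of \cite[Theorem 4.1]{HLX}.

\begin{lemma}\label{Lgrey}
Define $\bar u(t)$ by $\int_{\bar u(t)}^\infty\dd\lambda/\psi_0(\lambda)=t$. For $t>0$ we have $h_t(\infty)\le\bar u(t)e^{\overline\xi_t}$ and $\EE[e^{\overline\xi_t}]<\infty$. Moreover $h_t(\infty)\to0$ as $t\to\infty$, $\PP^{(1)}$-a.s.
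\end{lemma}

\begin{proof}
By \eqref{bde}, the function $y(s)=e^{-\overline\xi_t}v_t(s,\lambda)$ satisfies $y'\ge\psi_0(y)$ on $[0,t]$. Hence $\int_{y(0)}^\infty\dd x/\psi_0(x)\ge t$, which means that $y(0)\le\bar u(t)$ for every $\lambda$. Deleting the jumps of $\xi$ below $-1$ increases $\xi$ and leaves a L\'evy process $\xi'$ with $\EE[e^{|\xi'_t|}]<\infty$. The supremum of $|\xi'|$ on $[0,t]$ then has the same exponential moment \cite[Theorem 25.18]{Sato}.

By the flow property, $h_t(\infty)$ is non-increasing in $t$. Let $\tau$ be the first integer with $\xi_\tau\le-K$; it is finite $\PP^{(1)}$-a.s. Then $h_{\tau+1}(\infty)\le e^{-K}h_{\tau,\tau+1}(\infty)$, and $h_{\tau,\tau+1}(\infty)$ is distributed as $h_1(\infty)$. Now let $K\to\infty$.
\end{proof}

For $F\ge0$ and $\lambda\in(0,\infty]$, define
\[
T_tF(\lambda)=e^{-\Phi(1)t}\,\EE[F(h_t(\lambda))],\qquad L_t(\lambda)=e^{-\Phi(1)t}\,\EE[h_t(\lambda)]=\EE^{(1)}[e^{-\xi_t}h_t(\lambda)] .
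\]
We put $L(t)=L_t(\infty)$, which is finite for $t>0$ by Lemma \ref{Lgrey}. The operators $T_t$ form a semigroup. The function $L_t$ is increasing and concave, with $L_t(0)=0$ and $L_t'(0)=1$, and $L_t(\lambda)<\lambda$ for $t,\lambda>0$. Consequently $L_{t+r}=T_tL_r\le L_t$.

The next proof uses Harris' inequality \cite{Har}: two bounded functions of finitely many independent real random variables, both non-increasing in each variable, are non-negatively correlated. This tool is familiar in persistence problems for L\'evy processes, see for instance \cite{AD}.

\begin{lemma}\label{Lharris}
Let $F$ be non-decreasing and concave on $[0,\infty)$, with $F(0)=0$ and $F'(0)=1$. Then $T_tF(\lambda)/L_t(\lambda)\to1$ as $t\to\infty$, uniformly in $\lambda\in(0,\infty]$.
\end{lemma}

\begin{proof}
The function $G(x)=F(x)/x$ is continuous and non-increasing, with $G(0+)=1$. In particular $T_tF\le L_t$. We claim that, for $\lambda<\infty$,
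\begin{equation}\label{harris}
T_tF(\lambda)=\EE^{(1)}\big[e^{-\xi_t}h_t(\lambda)\,G(h_t(\lambda))\big]\ge L_t(\lambda)\,\EE^{(1)}[G(h_t(\lambda))] .
\end{equation}
Replace $\xi$ by the step path $\xi^n_s=\xi_{t\lfloor ns/t\rfloor/n}$, whose jumps $\Delta_1,\dots,\Delta_n$ are independent. The corresponding cumulant is
\[
h^n_t(\lambda)=k\big(e^{\Delta_1}k\big(e^{\Delta_2}\cdots k(e^{\Delta_n}\lambda)\cdots\big)\big),
\]
where $k$ is the cumulant at time $t/n$ in the zero environment. As a function of $e^{\Delta_i}$, this expression is increasing and concave and vanishes at $0$. Therefore $e^{-\xi_t}h^n_t(\lambda)\in[0,\lambda]$ and $G(h^n_t(\lambda))\in[0,1]$ are both non-increasing in each $\Delta_i$, and Harris' inequality applies. The paths $\xi^n$ converge to $\xi$ boundedly and almost everywhere on $[0,t]$, and $\xi^n_t=\xi_t$. So $h^n_t(\lambda)\to h_t(\lambda)$ by Gronwall's lemma, and \eqref{harris} follows.

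We deduce that $T_tF(\lambda)\ge L_t(\lambda)\EE^{(1)}[G(h_t(\infty))]$, and this extends to $\lambda=\infty$ by monotone convergence. The last expectation tends to $1$ by Lemma \ref{Lgrey}.
\end{proof}

Taking $F(x)=(1-e^{-zx})/z$ and then $F=L_r$, we find that, as $t\to\infty$,
\begin{equation}\label{linear}
\EE_z[1-e^{-\lambda Z_t}]\sim ze^{\Phi(1)t}L_t(\lambda),\qquad L_{t+r}(\lambda)\sim L_t(\lambda),\qquad\lambda\in(0,\infty].
\end{equation}
For $\lambda=\infty$, the first relation reads $\PP_z(Z_t>0)\sim ze^{\Phi(1)t}L(t)$.

\subsection{The invariant function}

\begin{proposition}\label{PR}
There is exactly one non-decreasing concave function $R:(0,\infty)\to(0,1]$ such that $R(0+)=0$, $R(\infty)=1$ and $T_tR=R$ for all $t$. It is regularly varying at $0$ with index $1$, and $L_t(\lambda)/L(t)\to R(\lambda)$ as $t\to\infty$, for every $\lambda>0$.
\end{proposition}

\begin{proof}
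In the first three steps, $R$ is any function with the properties in the first sentence.

\medskip\noindent\emph{Step 1: regular variation.}
Let $b_n\to0$. The concave functions $x\mapsto R(b_nx)/R(b_n)$ lie between $x\wedge1$ and $x\vee1$. Along a subsequence they converge locally uniformly, to $xG(x)$ say, where $G$ is non-increasing and $G(1)=1$. Since $h_t(b_nx)/b_n\to xe^{\xi_t}$, the equation $T_tR=R$ and Fatou's lemma give $G(x)\ge\EE^{(1)}[G(xe^{\xi_t})]$. So $G(xe^{\xi_n})$, $n\ge0$, is a non-negative $\PP^{(1)}$-supermartingale. Stopping it when $xe^{\xi_n}\le\epsilon$, we obtain $G(x)\ge G(\epsilon)$ for all $x,\epsilon>0$. Hence $G\equiv1$. By monotonicity,
\begin{equation}\label{rv}
R(bx)/R(b)\to x\quad\text{as }b\to0,\text{ uniformly for $x$ in bounded sets.}
\end{equation}

\noindent\emph{Step 2: a passage time estimate.}
Put $\gamma=e^{\Phi(1)}<1$. Let $(\Lambda_n)$ be the Markov chain started at $\lambda\in(0,\infty)$ that moves by applying independent copies of $h_1$ under $\PP$. Then $\gamma^{-n}R(\Lambda_n)$ is a martingale. For $b<\lambda$, let $\tau=\min\{n:\Lambda_n\le b\}$. We claim that
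\begin{equation}\label{passage}
\EE[\gamma^{-\tau}]\le C/R(b),
\end{equation}
where $C$ does not depend on $b$.

Let $V=R^{1/2}$. By \eqref{rv} and Fatou's lemma, $\liminf_{x\to0}T_1V(x)/V(x)\ge e^{\chi(1/2)}>1$. As $V\le1$, there are $\delta,x_0>0$ such that
\[
T_1V-V\ge\delta V-(1+\delta)\mathbf 1_{(x_0,\infty)} .
\]
The function $x-L_1(x)$ is positive and non-decreasing, and its image under $T_k$ is $L_k-L_{k+1}$. Therefore
\[
\sum_{k\ge0}\gamma^{-k}\PP(\Lambda_k>x_0)\le\frac{\lambda}{x_0-L_1(x_0)}<\infty .
\]
Set $N_n=\EE[\gamma^{-(\tau\wedge n)}]=1+(\gamma^{-1}-1)\sum_{k<n}\gamma^{-k}\PP(\tau>k)$. The last two displays give
\begin{align*}
\EE\big[\gamma^{-(\tau\wedge n)}V(\Lambda_{\tau\wedge n})\big]
&=V(\lambda)+\sum_{k<n}\gamma^{-k}\,\EE\big[(T_1V-V)(\Lambda_k);\tau>k\big]\\
&\ge cV(b)(N_n-1)-C .
\end{align*}
By the Cauchy--Schwarz inequality and optional stopping, the left-hand side is at most $(N_nR(\lambda))^{1/2}$. Since $N_n\ge1$, it follows that $V(b)N_n\le CN_n^{1/2}$. Letting $n\to\infty$ proves \eqref{passage}.

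\medskip\noindent\emph{Step 3: uniqueness.}
By \eqref{passage} and dominated convergence, $R(\lambda)=\EE[\gamma^{-\tau}R(\Lambda_\tau)]$. Since $\Lambda_\tau\le b$, \eqref{rv} and \eqref{passage} yield
\[
R(\lambda)=\frac{R(b)}b\,\EE[\gamma^{-\tau}\Lambda_\tau\mid\Lambda_0=\lambda]+o(1),\qquad b\to0 .
\]
Thus $R(\lambda)/R(1)$ is the limit of a ratio of two expectations that do not involve $R$. Together with $R(\infty)=1$, this determines $R$.

\medskip\noindent\emph{Step 4: existence and convergence.}
The functions $R_t=L_t/L(t)$ are concave and increase from $0$ to $1$. Let $R$ be a pointwise limit on $(0,\infty)$ along a sequence of times tending to infinity. By \eqref{linear}, $T_rR_t(\lambda)=L_{t+r}(\lambda)/L(t)=R_t(\lambda)+o(1)$ for $\lambda\in(0,\infty]$ and $r>0$. As $0<h_r(\lambda)<\infty$, bounded convergence gives
\[
T_rR=R\ \text{ on }(0,\infty),\qquad e^{-\Phi(1)r}\,\EE[R(h_r(\infty))]=1 .
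\]
Letting $\lambda\to\infty$ in the first identity and using the second, we get $R(\infty)=1$. Letting $\lambda\to0$, we get $R(0+)=e^{-\Phi(1)r}R(0+)$, so $R(0+)=0$. Concavity gives $R>0$. By Step 3 all such limits coincide, and the proof is complete.
\end{proof}

By \eqref{linear}, $\EE_z[1-e^{-\lambda Z_t}\mid Z_t>0]\to R(\lambda)$. Since $R(0+)=0$ and $R(\infty)=1$, the conditional laws converge weakly to a law $\nu$ on $(0,\infty)$, and
\begin{equation}\label{nu}
R(\lambda)=\int(1-e^{-\lambda x})\nu(\dd x).
\end{equation}

\subsection{The speed of extinction}

The following identity plays the role that the moment recursion for exponential functionals \cite{CPY} has in the stable case.

\begin{lemma}\label{Lmellin}
Let $F$ be bounded, continuous, non-decreasing and concave on $[0,\infty)$, with $F(0)=0$, and put $F_t=T_tF$. Let $\theta\in(0,1)$ and
\[
m_t=\int_0^\infty\lambda^{\theta-1}\dd F_t(\lambda)=(1-\theta)\int_0^\infty\lambda^{\theta-2}F_t(\lambda)\dd\lambda .
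\]
If $m_0<\infty$, then
\begin{equation}\label{mellin}
m_0-e^{-\chi(\theta)t}m_t=(1-\theta)\int_0^te^{-\chi(\theta)r}\int_0^\infty\lambda^{\theta-1}\phi(\lambda)\,\dd F_r(\lambda)\,\dd r .
\end{equation}
Moreover, with a constant $C$ that depends only on the law of $\xi$,
\begin{equation}\label{flux}
\int_0^1\!\int_M^\infty\lambda^{-1/2}\phi(\lambda)\,\dd F_r(\lambda)\,\dd r\le CM^{-1/2}F(\infty),\qquad M\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=1-\theta$. Let $y_r=y_r(x)$ be the solution of $y_r'=y_r\phi(e^{-\xi_r}y_r)$ with $y_0=x$, set equal to $\infty$ from its explosion time on. This is equation \eqref{bde} solved forwards, so $y_r(x)=\lambda e^{\xi_r}$ if and only if $h_r(\lambda)=x$. Integrands below are understood to be $0$ where $y_r=\infty$. For Borel $k\ge0$, the substitution $x=h_r(\lambda)$ gives
\begin{equation}\label{subst}
\begin{split}
\EE^{(s)}\int y_r^{-s}k(e^{-\xi_r}y_r)\dd F(x)&=\EE^{(s)}\Big[e^{-s\xi_r}\int\lambda^{-s}k(\lambda)\,\dd(F\circ h_r)(\lambda)\Big]\\
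&=e^{-\chi(\theta)r}\int\lambda^{-s}k(\lambda)\dd F_r(\lambda).
\end{split}
\end{equation}
On the other hand,
\[
x^{-s}-y_t^{-s}=s\int_0^ty_r^{-s}\phi(e^{-\xi_r}y_r)\dd r .
\]
Integrating against $\dd F(x)$ and $\PP^{(s)}$, we obtain \eqref{mellin}.

Now take $s=1/2$. If $r\le1$ and $e^{-\xi_r}y_r\ge M$, then the non-increasing function $y_r^{-1/2}$ is already below $(Me^{\underline\xi_1})^{-1/2}$. Hence
\[
\frac12\int_0^1y_r^{-1/2}\phi(e^{-\xi_r}y_r)\mathbf 1_{\{e^{-\xi_r}y_r\ge M\}}\dd r\le M^{-1/2}e^{-\underline\xi_1/2}.
\]
By time reversal, $\EE^{(1/2)}[e^{-\underline\xi_1/2}]=e^{-\Phi(1/2)}\EE[e^{\overline\xi_1/2}]$, which is finite. So \eqref{subst} gives \eqref{flux}.
\end{proof}

Define
\[
W(\dd\lambda)=\frac{\dd R(\lambda)}\lambda,\qquad A=\int_0^\infty\phi\,\dd W\in(0,\infty],\qquad\bb(\theta)=\theta\int_0^\infty e^{-\chi(\theta)t}L(t+1)\dd t .
\]

\begin{proposition}\label{Plaplace}
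We have $\bb(\theta)\to1/A$ as $\theta\to0$. Moreover, $A<\infty$ if and only if \eqref{test} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: another form of the test.}
For $y\ge1$, put $g(y)=1/\chi(1/y)$. By \eqref{chi}, $g(y)\le g(y')\le C(y'/y)^2g(y)$ for $y'\ge y$. It follows that
\[
\int_0^{1/e}(u^2\wedge x^{-2})\,g(\log(1/x))\dd x\asymp
\begin{cases}u^2,&u\le e,\\ u\,g(\log u),&u>e.\end{cases}
\]
Indeed, for $u>e$ the range $x<1/u$ contributes $u\int_0^\infty e^{-y}g(y+\log u)\dd y$, and the range $x>1/u$ contributes at most $u\,g(\log u)$. We also have
\[
\phi'(x)=\varrho^2+x^{-2}\int\big(1-(1+xu)e^{-xu}\big)\mu(\dd u)\asymp\varrho^2+\int(u^2\wedge x^{-2})\mu(\dd u).
\]
Hence \eqref{test} is equivalent to
\begin{equation}\label{test2}
\int_0^{1/e}\phi'(x)\,g(\log(1/x))\dd x<\infty .
\end{equation}

\noindent\emph{Step 2: the upper bound.}
For $\theta\le1/2$, consider the measure
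\[
W_\theta(\dd\lambda)=\theta\int_0^\infty e^{-\chi(\theta)t}\,\frac{\dd L_{t+1}(\lambda)}{\lambda}\,\dd t .
\]
Apply Lemma \ref{Lmellin} to $F=L_1$. Then $F_t=L_{t+1}$, so $m_t$ is finite and non-increasing in $t$. Letting $t\to\infty$ in \eqref{mellin}, we get
\begin{equation}\label{total}
\int_0^\infty\lambda^\theta\phi\,\dd W_\theta=\theta\int_0^\infty\lambda^{\theta-2}L_1(\lambda)\dd\lambda\longrightarrow1\qquad\text{as }\theta\to0,
\end{equation}
because $L_1$ is bounded and $L_1'(0)=1$.

Fix $0<\epsilon<1<M$ and put $A_{\epsilon,M}=\int_\epsilon^M\phi\,\dd W$. By Proposition \ref{PR}, the measures $\dd L_t/L(t)$ converge weakly to $\dd R$, which has no atoms. Bounded values of $t$ contribute $O(\theta)$ to $\bb(\theta)$ and to $W_\theta([\epsilon,M])$. Therefore
\begin{equation}\label{bulk}
\int_\epsilon^M\lambda^\theta\phi\,\dd W_\theta=\big(A_{\epsilon,M}+o(1)\big)\bb(\theta)+o(1).
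\end{equation}
Comparing with \eqref{total} gives $\limsup_{\theta\to0}\bb(\theta)\le1/A$. In particular $\bb$ is bounded on $(0,1/2]$, and $\bb(\theta)\to0$ if $A=\infty$.

\medskip\noindent\emph{Step 3: if \eqref{test2} holds, then $A<\infty$ and $\bb(\theta)\to1/A$.}
We bound the two ranges left out of \eqref{bulk}, uniformly in $\theta\le1/2$. Apply \eqref{flux} to $F=L_{k+1}$ for $k\ge0$. Since $L$ is non-increasing, we get for $M\ge1$
\begin{equation}\label{large}
\begin{split}
\int_M^\infty\lambda^{1/2}\phi\,\dd W_\theta&\le CM^{-1/2}\,\theta\sum_{k\ge0}e^{-\chi(\theta)k}L(k+1)\\
&\le CM^{-1/2}\big(\theta L(1)+\bb(\theta)\big)\le CM^{-1/2}.
\end{split}
\end{equation}

Next let $\theta\le\eta\le1/2$. Write \eqref{mellin} for $F=L_1$ with $\eta$ in place of $\theta$, and differentiate in $t$. As $m_t$ is non-increasing,
\[
\chi(\eta)\int\lambda^{\eta-1}\dd L_{t+1}\le\int\lambda^{\eta-1}\phi\,\dd L_{t+1}\qquad\text{for a.e. }t.
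\]
Integrating against $\theta e^{-\chi(\theta)t}\dd t$ and using \eqref{total} and \eqref{large}, we obtain
\[
\chi(\eta)\int\lambda^\eta\dd W_\theta\le\int_0^1\lambda^\theta\phi\,\dd W_\theta+\int_1^\infty\lambda^{1/2}\phi\,\dd W_\theta\le C .
\]
The choice $\eta=1/y$ shows that $W_\theta([e^{-y},1])\le Cg(y)$ for $2\le y\le1/\theta$. The same bound holds for $y>1/\theta$, since $L_t'\le1$ and \eqref{chi} give $W_\theta([e^{-y},1])\le\theta y/\chi(\theta)\le g(y)$. Hence, for $\epsilon\le e^{-2}$,
\[
\int_0^\epsilon\lambda^\theta\phi\,\dd W_\theta\le\int_0^\epsilon\phi'(x)W_\theta([x,1])\dd x\le C\int_0^\epsilon\phi'(x)\,g(\log(1/x))\dd x .
\]
Combining this with \eqref{total}, \eqref{bulk} and \eqref{large}, we find
\[
A_{\epsilon,M}\liminf_{\theta\to0}\bb(\theta)\ge1-\kappa(\epsilon,M),
\]
where $\kappa(\epsilon,M)\to0$ as $\epsilon\to0$ and $M\to\infty$, by \eqref{test2}. So $\liminf\bb(\theta)$ is positive and at least $1/A$. Together with Step 2, this proves both claims.

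\medskip\noindent\emph{Step 4: if $A<\infty$, then \eqref{test2} holds.}
Apply \eqref{mellin} to $F=R$. Here $F_t=R$, and $m_0<\infty$ by regular variation. We get
\begin{equation}\label{stationary}
\chi(\theta)\int_0^\infty\lambda^\theta\dd W=(1-\theta)\int_0^\infty\lambda^\theta\phi\,\dd W\longrightarrow A\qquad\text{as }\theta\to0 .
\end{equation}
The limit holds whether or not $A$ is finite, by monotone convergence on $(0,1]$ and dominated convergence on $(1,\infty)$.

Suppose that $A<\infty$, and put $U(y)=W([e^{-y},1])$. As $\int_1^\infty\lambda^\theta\dd W\le1$, we have
\[
\theta\int_0^\infty e^{-\theta y}U(y)\dd y=\int_0^1\lambda^\theta\dd W\sim A\,g(1/\theta).
\]
This first gives $U(y)\le Cg(y)$ for large $y$. Then, for small $\theta$ and $K\ge1$, the range $y>K/\theta$ contributes at most $Cg(1/\theta)\int_K^\infty x^2e^{-x}\dd x$ to the left-hand side. Fixing $K$ large, we deduce that $U(K/\theta)\ge\frac A2g(1/\theta)\ge c\,g(K/\theta)$ for small $\theta$. Finally,
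\[
\int_0^1\phi'(x)U(\log(1/x))\dd x=\int_0^1\phi\,\dd W\le A<\infty,
\]
and \eqref{test2} follows.

The proposition is now proved: if $A=\infty$ use Step 2, and if $A<\infty$ use Step 4 and then Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Set $\BB=1/A$. By Proposition \ref{Plaplace}, $\BB>0$ if and only if \eqref{test} holds. Formula \eqref{constant} follows from $A=\int\lambda^{-2}\psi_0(\lambda)R'(\lambda)\dd\lambda$, from \eqref{nu}, and from
\[
\int_0^\infty\frac{e^{-\lambda u}-1+\lambda u}{\lambda^2}\,e^{-\lambda x}\dd\lambda=(x+u)\log\Big(1+\frac ux\Big)-u .
\]
In view of \eqref{linear}, it remains to prove that $L(t+1)/p(t)\to\BB$. Proposition \ref{Plaplace} and Lemma \ref{Lenv}(i) give
\begin{equation}\label{ratio}
\frac1{\widehat p(q)}\int_0^\infty e^{-qt}L(t+1)\dd t\longrightarrow\BB\qquad\text{as }q\to0 .
\end{equation}
Since $p$ need not be regularly varying, we argue by compactness. Given $t_n\to\infty$, define measures on $[0,\infty)$ by
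\[
\alpha_n(\dd x)=\frac{p(t_nx)}{p(t_n)}\dd x,\qquad\beta_n(\dd x)=\frac{L(t_nx+1)}{p(t_n)}\dd x .
\]
By Lemma \ref{Lenv}(ii), the density of $\alpha_n$ lies between $1$ and $1/x$. The same lemma shows that the Laplace transforms $\widehat p(a/t_n)/(t_np(t_n))$ of the $\alpha_n$ are bounded in $n$, for each $a>0$. Along a subsequence, $\alpha_n$ therefore converges vaguely to a measure $\alpha$ with no atom in $(0,\infty)$, and the transforms converge. By \eqref{ratio} and the extended continuity theorem \cite[Section XIII.1]{Fel}, $\beta_n\to\BB\alpha$. As $L$ is non-increasing, for $r>1$ we have
\[
\frac{\beta_n([1,r])}{r-1}\le\frac{L(t_n+1)}{p(t_n)}\le\frac{\beta_n([1/r,1])}{1-1/r}.
\]
The limit of the left-hand side is at least $\BB/r$, and that of the right-hand side is at most $\BB r$. Letting $r\downarrow1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cregimes}]
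We know that $e^{-\Phi(1)t}\PP_z(Z_t>0)/p(t)\to z\BB$.

(i) Here $p(t)\to|\Phi'(1)|$ by the law of large numbers in $L^1$, and $\chi(\theta)\sim|\Phi'(1)|\theta$. By \eqref{nu}, $\int\lambda^\theta\dd W=\Gamma(\theta)\int x^{1-\theta}\nu(\dd x)$. So \eqref{stationary} gives $A=|\Phi'(1)|\int x\,\nu(\dd x)$.

(ii) The central limit theorem and boundedness of $\xi_t/\sqrt t$ in $L^2(\PP^{(1)})$ give $p(t)\sim(\Phi''(1)/2\pi t)^{1/2}$. Also $\chi(\theta)\sim\Phi''(1)\theta^2/2$.

(iii) Let $q=\chi(\theta)$ and $Y=\overline X_{\eq}-X_{\eq}$, which is independent of $\overline X_{\eq}$. By Lemma \ref{Lenv}(i), both $\PP^{(1)}(X_{\eq}>0)$ and $\theta\,\EE^{(1)}[X_{\eq}^+]$ equal $\EE^{(1)}[e^{-\theta Y}]+o(1)$ as $\theta\to0$. The first of them tends to $1-\rho$ by Spitzer's condition. Since $\EE^{(1)}[X_{\eq}^+]=-q\widehat p\,'(q)$ and $\widehat p(q)\sim1/\theta$, we obtain $q\widehat p\,'(q)/\widehat p(q)\to\rho-1$. Hence $\widehat p(q)\sim1/\chi^{-1}(q)$ is regularly varying at $0$ with index $\rho-1$. Karamata's Tauberian theorem for monotone densities \cite[Section XIII.5]{Fel} yields $p(t)\sim\widehat p(1/t)/(\Gamma(1-\rho)t)$.
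\end{proof}

\subsection{Logarithmic asymptotics}

\begin{proof}[Proof of Theorem \ref{Tlog}]
We work under $\PP^{(1)}$ and put $f(y)=\phi(e^{-y})$, a function that decreases to $0$. By \eqref{linear} and Proposition \ref{PR}, it suffices to estimate $L_t(1)$. By \eqref{hformula} and time reversal,
\[
L_t(1)=\EE^{(1)}[e^{-D_t}],\qquad\text{where}\quad D_s=\int_0^sf(X_r+D_r)\dd r .
\]

\noindent\emph{Step 1: the upper bound.}
Put $d=I(t)$, which is $O(t)$, and $Y=\exp\{-\int_0^tf(X_r+d)\dd r\}$. Distinguishing whether $D_t>d$ or not, we get $L_t(1)\le e^{-d}+\EE^{(1)}[Y]$.

In this step we set $\tau_0=0$. Fix an integer $k\ge0$, and let
\[
\epsilon=f(k+1+d),\qquad\theta_j=\Theta\big(f(j+1+d)-\epsilon\big),\quad0\le j\le k .
\]
The $\theta_j$ are non-increasing and $\theta_k=0$. For $r\in[\tau_j,\tau_{j+1})$ we have $f(X_r+d)\ge\epsilon+\chi(\theta_j)$. Hence, on the event $E_k=\{\tau_k\le t<\tau_{k+1}\}$,
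\[
Y\le\exp\Big\{-\epsilon t-\sum_{j<k}\chi(\theta_j)(\tau_{j+1}-\tau_j)\Big\}.
\]
The strong Markov property and optional stopping give
\[
\EE^{(1)}\exp\Big\{\sum_{j<k}\big(\theta_j(X_{\tau_{j+1}}-X_{\tau_j})-\chi(\theta_j)(\tau_{j+1}-\tau_j)\big)\Big\}\le1 .
\]
Summing by parts and using $X_{\tau_j}\ge j$, we also have
\[
\sum_{j<k}\theta_j(X_{\tau_{j+1}}-X_{\tau_j})=\sum_{j=1}^k(\theta_{j-1}-\theta_j)X_{\tau_j}\ge\sum_{j<k}\theta_j\ge\int_{1+d}^\infty\Theta(f(y)-\epsilon)\dd y .
\]
By the definition of $I(t)$, and because $\Theta(f(y))\to0$ as $y\to\infty$, it follows that
\[
\EE^{(1)}[Y;E_k]\le\exp\Big\{-d+\int_0^{1+d}\Theta(f(y))\dd y\Big\}\le Ce^{-(1-\delta)d},
\]
uniformly in $k$. Finally, $\PP^{(1)}(\tau_k\le t)\le e^{t\chi(1)-k}\le e^{-d}$ as soon as $k\ge t\chi(1)+d$. Summing over the $O(t)$ smaller values of $k$, we obtain $L_t(1)\le Cte^{-(1-\delta)I(t)}$.

\medskip\noindent\emph{Step 2: two elementary moves.}
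Fix $K\ge2$ with $\delta K\ge\log2$. For $\theta\in(0,1)$, let $\tau=\tau_{K/\theta}$ and $H=\{\inf_{r\le\tau}X_r\ge-K/\theta\}$. Under $\PP^{(1-\theta)}$, the process $e^{-\theta X}$ is a supermartingale, so
\[
\EE^{(1)}[e^{-\chi(\theta)\tau};H^c]=\EE^{(1-\theta)}[e^{-\theta X_\tau};H^c]\le e^{-2K}.
\]
By Lemma \ref{Lenv}(i), $\EE^{(1)}[e^{-\chi(\theta)\tau}]\to e^{-K}$ as $\theta\to0$. So there is $\eta_0\in(0,1)$ such that
\begin{equation}\label{climb}
\EE^{(1)}[e^{-\chi(\theta)\tau};H]\ge\tfrac12e^{-K}\ge e^{-(1+\delta)K},\qquad\theta\le\eta_0 .
\end{equation}
We call this move a $\theta$-climb. Next, if $\chi(\theta)\le1/t$, then Doob's inequality for the infimum of a submartingale and the bound $x^+\le e^{x-1}$ give
\begin{equation}\label{stay}
\PP^{(1)}\Big(\inf_{r\le t}X_r<-K/\theta\Big)\le\frac{\theta\,\EE^{(1)}[X_t^+]}K\le\frac1K\le\frac12 .
\end{equation}

\noindent\emph{Step 3: the lower bound.}
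Fix $\epsilon>0$ and put $f_\epsilon=(f-\epsilon)^+$. Then $D_t\le\epsilon t+\int_0^tf_\epsilon(X_r)\dd r$. Define
\[
\eta_j=\eta_0(1+\delta)^{-j},\qquad a_j=\inf\{y\ge0:f_\epsilon(y)\le\chi(\eta_j)\},\qquad b_j=a_j+K/\eta_j .
\]
Let $n$ be the first index with $\chi(\eta_n)\le1/t$, so that $n\le C\log t$. Note that $b_0\le b^*$ for a constant $b^*$ that depends on neither $\epsilon$ nor $t$. We restrict the expectation to paths that behave as follows.

First, wait until $X$ exceeds $b^*$. This contributes a factor of at least $\EE^{(1)}\exp\{-\int_0^{\tau_{b^*}}f(X_r)\dd r\}$, a positive constant. Then, for $j=0,\dots,n-1$, perform $k_j=\lceil\eta_j(b_{j+1}-b_j)/K\rceil$ successive $\eta_j$-climbs. During these climbs $X\ge a_j$, so that $f_\epsilon(X)\le\chi(\eta_j)$, and at their end $X\ge b_{j+1}$. Last, keep $X\ge a_n$, where $f_\epsilon\le1/t$, for a further time $t$.

The whole procedure lasts at least $t$. By the strong Markov property, \eqref{climb} and \eqref{stay},
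\[
L_t(1)\ge c\exp\Big\{-\epsilon t-(1+\delta)\sum_{j<n}Kk_j\Big\}.
\]
Now $Kk_j\le\eta_j(a_{j+1}-a_j)+(1+\delta)K$, and $\eta_j\le(1+\delta)\Theta(f(y)-\epsilon)$ for $y\in[a_j,a_{j+1})$. Therefore
\[
-\log L_t(1)\le\epsilon t+(1+\delta)^2\int_0^\infty\Theta(f(y)-\epsilon)\dd y+C\log t,
\]
with $C$ independent of $\epsilon$. We take the infimum over $\epsilon$. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The Yaglom limit and the $Q$-process}

\begin{proof}[Proof of Theorem \ref{Tyaglom}]
(i) The convergence was established just before \eqref{nu}. Let $\nu'$ be a law on $(0,\infty)$ and $F(\lambda)=\int(1-e^{-\lambda x})\nu'(\dd x)$. By \eqref{laplace},
\[
\EE_{\nu'}[1-e^{-\lambda Z_t}]=e^{\Phi(1)t}\,T_tF(\lambda).
\]
Thus $T_tF=F$ for all $t$ if and only if $\PP_{\nu'}(Z_t\in\cdot\,,Z_t>0)=e^{\Phi(1)t}\nu'$ for all $t$. By Proposition \ref{PR}, this happens exactly when $\nu'=\nu$.

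(ii) By the Markov property, the conditional law has density $\PP_{Z_t}(Z_s>0)/\PP_z(Z_{t+s}>0)$ on $\mathcal F_t$. By \eqref{linear}, this density converges almost surely, as $s\to\infty$, to $z^{-1}e^{-\Phi(1)t}Z_t$. The limit has mean one by \eqref{laplace}, and Scheff\'e's lemma concludes the proof.
\end{proof}

\end{document}
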